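\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\D}{\Delta}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Mean and Minimum of Independent Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the mean--minimum theorem of Feldheim and Feldheim from the half-line to arbitrary i.i.d.\ unbounded random vectors in $\R^d$. We deduce that the quantile admission process with veto power in $\R^d$ never drifts to infinity if its quorum is at most $50^{-d}$, and show that it may drift for any quorum above $1/d$. We also show that the process need not converge, even on the line, with or without the veto. This answers two convergence questions of the same authors.
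\end{abstract}

\section{Introduction}

If two numbers exceed $m$, then so does their mean. Confirming a conjecture of Alon, Feldheim and Feldheim \cite{FF} proved that this implication is always wasteful at some scales: any independent unbounded random variables $X,Y$ on $[0,\infty)$ satisfy
\begin{equation}\label{eq: FF}
\limsup_{m\to\infty}\frac{\Pro\left(\frac{X+Y}{2}>m\right)}{\Pro(\min(X,Y)>m)}=\infty .
\end{equation}
They asked whether this phenomenon has counterparts in other spaces.

The event in the numerator can be described by distances alone. For $X\ne Y$, it says that the point $m$ and the origin agree on which of $X,Y$ is nearer. This description makes sense in any dimension. Given i.i.d.\ random vectors $X,Y$ in $\R^d$, let $W$ be the one nearer to the origin and $W'$ the other, with ties broken by a fair coin. Put
\[
\al(c)=\Pro\big(|c-W|<|c-W'|\big),\qquad c\in\R^d .
\]
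Our main result is that \eqref{eq: FF} survives in every dimension, with no regularity assumption.

\begin{thm}\label{thm: main}
Let $X,Y$ be i.i.d.\ random vectors in $\R^d$ with unbounded support. For every $K>0$ there are arbitrarily small $\ep>0$ for which some union $F$ of at most $2\cdot 12^d+1$ compact convex sets satisfies
\[
\Pro(W\notin F)\le \ep\qquad\text{and}\qquad \al(c)\ge K\ep\quad\text{for all }c\in F .
\]
\end{thm}

For variables on $[0,\infty)$, take $m=\max F$. Then $\Pro(\min(X,Y)>m)\le\ep$ and $\Pro(\frac{X+Y}2>m)\ge\al(m)\ge K\ep$, which is the i.i.d.\ case of \eqref{eq: FF}. In higher dimensions the bound on the number of convex sets is what makes the theorem applicable to voting, as we explain next.

\subsection{An application to evolving social groups}

Inequality \eqref{eq: FF} arose from a model of Alon, Feldman, Mansour, Oren and Tennenholtz \cite{social}. Fix a distribution $\mu$ of opinions on $\R^d$ and a \emph{quorum} $r\in(0,1)$. A club initially consists of its founder, whose opinion is $0$. In each round two independent $\mu$-distributed candidates apply. The founder vetoes the farther one, $W'$. The nearer one, $W$, joins if at least an $r$-fraction of the members $s$ satisfy $|s-W|\le|s-W'|$. This is the \emph{$r$-quantile admission process with veto power}. In the process \emph{without veto}, where $r>\frac12$, either candidate joins if he gets such a quorum. We write $\nu_t$ for the empirical distribution of the club after $t$ rounds.

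For $\mu$ on $[0,\infty)$, Feldheim and Feldheim \cite{FFsocial} used \eqref{eq: FF} to rule out a drift of the club to infinity, and went on to prove that $\nu_t$ converges almost surely. They asked whether it converges for every $\mu$ on $\R^d$, including $d=1$ with the founder in the middle \cite[Problem 1]{FFsocial}. They also asked whether the process without veto always converges \cite[Problem 2]{FFsocial}.

We first treat drift. In contrast with the line, in every dimension $d\ge2$ the answer depends on the quorum.

\begin{thm}\label{thm: drift}
Consider the $r$-quantile admission process with veto power in $\R^d$.
\begin{enumerate}
\item[(a)] Suppose that $r\le 50^{-d}$, or that $d=1$. Then for every $\mu$ the sequence $(\nu_t)$ is almost surely tight. If $\mu$ has unbounded support, then the size of the club almost surely grows linearly in $t$.
\item[(b)] Suppose that $d\ge2$ and $r>1/d$. Then there is an atomless $\mu$ for which, with positive probability, the opinions of the successive members tend to infinity.
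\end{enumerate}
\end{thm}

In particular, in an infinite-dimensional Hilbert space drift is possible for every quorum. We do not know what happens for $50^{-d}<r\le 1/d$.

Tightness does not lead to convergence. Both questions of \cite{FFsocial} have a negative answer already on the line, and hence in every $\R^d$.

\begin{thm}\label{thm: cycle}
There are $r\in(\frac12,1)$ and a distribution $\mu$ on $\R$ with a smooth compactly supported density such that, with positive probability, $\nu_t$ does not converge weakly. This holds both with and without the veto.
\end{thm}

\subsection{Related work}

Theorem~\ref{thm: main} belongs to the study of distribution-free comparison inequalities. The best known of these is the 123 theorem of Alon and Yuster \cite{AY}, which was extended to normed spaces by Dong, Li and Li \cite{DLL}; see also Li and Madiman \cite{LM}. Those results bound one probability by a constant multiple of another. Ours, like \eqref{eq: FF}, says that no constant suffices. The paper \cite{FF} also treats variables with different laws and poses conjectures on weighted means. We do not pursue those directions here. Admission in the plane was studied by Suzuki and Vetta \cite{SV}, who estimated the growth of the club under unanimous voting for uniform distributions.

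Three ideas below are borrowed. Covering space by narrow cones is a standard device for nearest-neighbour problems, as in Stone \cite{Stone}. Proposition~\ref{prop: rect} adapts the proof that self-contracted curves have finite length, due to Manselli and Pucci \cite{MP} and to Daniilidis, David, Durand-Cartagena and Lemenant \cite{DDDL}. The oscillation in Theorem~\ref{thm: cycle} is in the spirit of Shapley's cycle for fictitious play \cite{Shapley}.

\subsection{Main ideas and outline}

The proof of \eqref{eq: FF} in \cite{FF} compares the log-tail function with its convex minorant. In $\R^d$ the tail of $|X|$ does not determine $\al$, and we use a double counting argument instead.

Split the distribution into \emph{levels} according to the distance from the origin, so that level $n$ has mass of order $e^{-n}$. If Theorem~\ref{thm: main} fails, then for every large $n$ there are points $c$ with $\al(c)\le Ke^{-2n}$, which we call \emph{dissenters}. A dissenter must be nearer to level $n+t+s$ than to level $n-t$, for all but $O(e^s)$ values of $t$. So a typical ball around it contains $s$ more levels after $n$ than before $n$. If the dissenter were located at level $n$ itself, this could not hold for all $n$, since being within a given distance is a symmetric relation.

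The difficulty is that the levels may be spread out, and the dissenters may lie far from them. We work near a well chosen level $N$, where $s$ can be taken of order $\log N$, and show that these effects cost only $o(\log N)$ on average. There are two ingredients.
\begin{itemize}
\item While the levels stay near a point, the dissenters approach that point geometrically fast.
\item The path traced by the levels has length comparable to its diameter.
\end{itemize}

Theorem~\ref{thm: main} is proved in Section~\ref{sec: main}, Theorem~\ref{thm: drift} in Section~\ref{sec: drift}, and Theorem~\ref{thm: cycle} in Section~\ref{sec: cycle}.

\section{Proof of Theorem~\ref{thm: main}}\label{sec: main}

\subsection{Preliminaries}

{\bf Levels.} Realize $X$ together with a standard exponential variable $\tau$ so that $|X|=m(\tau)$, where $m$ is non-decreasing. Atoms of $|X|$ are split by independent randomness. Since $X$ is unbounded, $m(t)\to\infty$. Let $(Y,\tau')$ be an independent copy, and take $W$ to be the vector with the smaller exponential variable. The \emph{level} of $X$ is $\lfloor\tau\rfloor$, and $\mu_n$ is the law of $X$ given that its level is $n$. We write $\lm$ for the law of $W$, so that $\lm(|z|>m(t))\le e^{-2t}$.

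All balls are closed, and intervals of levels consist of integers. A ball $B$ \emph{holds} level $n$ if $\mu_n(B)\ge\frac23$. Let $\rho_n(c)$ be the least radius of a ball centered at $c$ that holds level $n$. Let $\D(I)$ be the least radius of a ball that holds every level in $I$. Two balls that hold the same level intersect. It follows that
\begin{equation}\label{eq: tri}
\big|\rho_n(c)-|c-c'|\big|\le\rho_n(c'),\qquad \rho_i(c)\le\rho_j(c)+2\D(I)\quad(i,j\in I),
\end{equation}
and that $\D(I\cup I')\le\D(I)+\D(I')$ whenever $I\cap I'\neq\emptyset$.

\medskip
{\bf Dissenters.} Assume that the theorem fails for some $K$, and set
\[
V_n=\{c\in\R^d:\ \al(c)\le Ke^{-2n}\}.
\]
These sets decrease with $n$. They are closed, because $\al$ is lower semicontinuous. Our assumption implies that for all large $n$:
\begin{equation}\label{eq: cover}
\begin{gathered}
\text{$\R^d$ cannot be covered by a set of $\lm$-measure at most $e^{-2n}$}\\
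\text{together with $2\cdot12^d+1$ compact convex sets that miss $V_n$.}
\end{gathered}
\end{equation}
Constants $C$ may depend on $d$ and $K$, and further dependence is shown by subscripts.

\begin{lem}\label{lem: basic}
For every $\delta\in(0,1)$ there is an integer $C_\delta\ge1$ such that the following holds for every $c\in V_n$ and every ball $B$ centered at $c$.
\begin{enumerate}
\item[(a)] If $\mu_i(B)\ge\delta$, then $B$ holds every level in $(i,\,2n-i-C_\delta]$.
\item[(b)] For $s\ge0$, call $i$ \emph{$s$-bad} if $B(c,\rho_i(c))$ fails to hold some level in $(i,\,2n-i+s]$. There are at most $9Ke^s$ such levels.
\item[(c)] If $\mu_j(B)\le1-\delta$ for some $j\le n-C_\delta$, then $\lm(B)\le10e^{-2j}$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $i$ in some set of levels, choose $j(i)>i$ and a ball $B_i$ centered at $c$. Consider the event that $W$ has level $i$ and lies in $B_i$, while $W'$ has level $j(i)$ and lies outside $B_i$. These events are disjoint, and on each of them $|c-W|<|c-W'|$. Level $i$ has probability $(1-e^{-1})e^{-i}$ and $2(1-e^{-1})^2>\frac12$, so
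\begin{equation}\label{eq: sum}
\sum_i\mu_i(B_i)\big(1-\mu_{j(i)}(B_i)\big)\,e^{2n-i-j(i)}\le2K .
\end{equation}
A single term gives (a). Each $s$-bad level yields a term of size at least $\frac29e^{-s}$, which gives (b).

For (c), a single term shows that $\mu_i(B)\le\frac12$ for all $i<j$, if $C_\delta$ is large. Taking $j(i)=i+1$ in \eqref{eq: sum}, we get $\sum_{i\le j-2}\mu_i(B)e^{-2i}\le4eKe^{-2n}$. Hence
\[
\lm(B)\le2\sum_{i\le j-2}\mu_i(B)e^{-2i}+e^{-2(j-1)}\le10e^{-2j}.\qedhere
\]
\end{proof}

We write $C_1$ for the constant $C_\delta$ with $\delta=\frac23$.

\medskip
{\bf Choice of scale.} Let $w_n=\D([n,n+2])$. Since $2w_n\ge m(n+2)-m(n+1)$, we have $\sum w_n=\infty$, and so $n^2w_n$ is unbounded. Choose $N$ such that $n^2w_n\le N^2w_N$ for all $1\le n\le N$. Both $N$ and $N^2w_N$ can be taken arbitrarily large, and from now on we assume that they are sufficiently large.

Dilate space so that $w_N=1$. Then $m(2)\le N^2$, and $m(N+2)\le m(2)+2\sum_{n=1}^Nw_n\le 5N^2$. Writing $R=5N^2$, we obtain
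\begin{equation}\label{eq: scale}
w_n\le4\qquad\text{and}\qquad\lm(|z|>R)\le\tfrac14e^{-2n}\qquad\text{for all }n\in[N/2,N].
\end{equation}
In particular, $\D(I)\le4|I|$ for every interval of levels $I\subseteq[N/2,N]$.

\subsection{Locating the dissenters}

Let $o_n=\min_{c\in V_n}\rho_n(c)$, and let $c_n\in V_n$ attain the minimum. (If $V_n$ is empty we set $o_n=\infty$.) The aim of this section is to show that $o_n$ is usually small.

\begin{lem}\label{lem: shell}
Let $S\ge20\sigma>0$, and let $I$ be a finite set of levels with $\mu_n(B(q,\sigma))\ge\delta$ for all $n\in I$. Then for all but $C'_\delta\log(S/\sigma)$ levels $n\in I$, the shell $\{20\sigma\le|z-q|\le S\}$ is covered by a set of $\lm$-measure at most $\frac14e^{-2n}$ and $12^d$ compact convex sets that miss $V_n$.
\end{lem}

\begin{proof}
Translate coordinates so that $q=0$. By a volume argument, $\R^d$ is covered by at most $12^d$ circular cones $\mathcal C_u$ with apex $0$, unit axis $u$ and half-angle $0.2$. We shall use that $\cos0.2>0.98$ and $\cos 0.4>0.92$. Let $\theta_u(n)$ be $\sup\{\ip cu:c\in V_n\cap\mathcal C_u\}$, truncated to lie in $[10\sigma,2S]$. It is non-increasing in $n$.

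Fix a large integer $k=k(\delta)\ge C_\delta$. For $n\in I$, let $n'$ and $n''$ be the elements of $I$ that come $k$ and $2k$ places after $n$. Discard $n$ if $n''$ does not exist, or if $\theta_u(n)\ge\frac54\theta_u(n'')$ for some $u$. By monotonicity, at most $Ck\log(S/\sigma)$ levels are discarded.

Let $n$ be a remaining level. Fix $u$ and write $\theta=\theta_u(n'')$. The set
\[
F_u=\{z\in\mathcal C_u:\ \tfrac54\theta\le\ip zu\le S\}
\]
is compact and convex. If it is non-empty then $\theta_u(n)<\frac54\theta\le S$, so it misses $V_n$. If $\theta=10\sigma$, then $F_u$ contains all points of the shell that lie in $\mathcal C_u$.

Otherwise, choose $c\in V_{n''}\cap\mathcal C_u$ with $\ip cu\ge0.99\,\theta$. A point $z$ of the shell in $\mathcal C_u\setminus F_u$ satisfies $20\sigma\le|z|\le1.3|c|$. Therefore
\[
|z-c|^2\le|c|^2+|z|^2-1.84|c||z|\le|c|^2-0.54|c||z|\le(|c|-2\sigma)^2 .
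\]
Thus all such $z$ lie in a ball around $c$ that misses $B(0,\sigma)$. This ball has $\mu_{n'}$-measure at most $1-\delta$. By Lemma~\ref{lem: basic}(c), its $\lm$-measure is at most $10e^{-2n'}\le10e^{-2k}e^{-2n}$. Summing over $u$ proves the lemma, if $k$ is large.
\end{proof}

Call a level $n$ \emph{$(q,S)$-confined} if the complement of $B(q,S)$ is covered by a set of $\lm$-measure at most $\frac12e^{-2n}$ and $12^d$ compact convex sets that miss $V_n$.

\begin{lem}\label{lem: near}
Let $\eta\in(0,1)$ and $S\ge\D>0$. Suppose that $B(q,\D)$ holds every level in $I\subseteq[N/2,N]$. Then all but $C_\eta\log(2S/\D)$ of the $(q,S)$-confined levels $n\in I$ satisfy $o_n\le\eta\D$.
\end{lem}

\begin{proof}
Let $\sigma=\eta\D/21$. Cover $B(q,\D)$ by a number of balls $B(q',\sigma)$ that depends only on $\eta$ and $d$, with $|q'-q|\le\D$. Every level of $I$ gives mass at least $\delta=\delta(\eta)$ to one of them. It suffices to treat the set $I'$ of levels that do so for a fixed $q'$.

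Apply Lemma~\ref{lem: shell} to $q'$, $\sigma$, $2S$ and $I'$, and let $n\in I'$ be a confined level that is not exceptional there. Since $B(q,S)\subseteq B(q',2S)$, the complement of $B(q',20\sigma)$ is covered by a set of $\lm$-measure at most $e^{-2n}$ and $2\cdot12^d$ compact convex sets that miss $V_n$. By \eqref{eq: cover}, there is a point $c\in V_n\cap B(q',20\sigma)$.

The ball $B(c,21\sigma)$ has $\mu_i$-measure at least $\delta$ for $i=\min I'$. By Lemma~\ref{lem: basic}(a), it holds level $n$ unless $n<i+C_\delta$.
\end{proof}

{\bf Blocks.} Let $L=\lceil C_0\log N\rceil$, where $C_0$ is a large constant. A \emph{block} is an interval $I_b=[bL,(b+1)L]$ contained in $[N/2,N]$. Write
\[
D_b=\D(I_b),\qquad\D_b=D_b+N^{-2}\le5L,\qquad\eta_0=\frac1{24(d+1)},\qquad e_b=\eta_0\D_b .
\]
If $B(q,\D_b)$ holds all levels of $I_b$, then $|q|\le2R$. By \eqref{eq: scale}, every level of $I_b$ is then $(q,3R)$-confined. Lemma~\ref{lem: near} shows that all but $C\log N$ of them satisfy $o_n\le e_b$. We fix $C_0$ so large that some level $n_b$ in the middle third of $I_b$ does so. Setting $p_b=c_{n_b}$, we have
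\[
p_b\in V_{n_b},\qquad\rho_{n_b}(p_b)\le e_b .
\]

\subsection{Length and diameter}

\begin{prop}\label{prop: rect}
If $I$ is a union of consecutive blocks, then $\sum_{I_b\subseteq I}\D_b\le C\big(\D(I)+1/N\big)$.
\end{prop}

\begin{proof}
Let the blocks have indices $a_0,\dots,a_1$. Call $a\in[a_0,a_1-2]$ \emph{good} if $\D_{a+1}\ge\D_a/2$ and $D_{a+1}\ge N^{-2}$. For $a_0<b<a_1$ we have
\[
\D_b\le2D_b\,\mathbf 1_{\{b-1\text{ is good}\}}+\tfrac12\D_{b-1}+2N^{-2},
\]
and the two end blocks satisfy $\D_b\le\D(I)+N^{-2}$. So it suffices to bound the sum of $D_{a+1}$ over good $a$.

Fix a good $a$, and write $x_k=p_k-p_a$ for $a+2\le k\le a_1$. The ball $B(p_k,|x_k|+e_a)$ holds level $n_a$. Since $n_k-n_a\ge\frac53L$, Lemma~\ref{lem: basic}(a) shows that it holds all levels of the blocks $a+1,\dots,k$. Consequently,
\begin{equation}\label{eq: contr}
|x_k|+e_a\ge\max(D_{a+1},D_k),\qquad|x_k-x_j|\le|x_k|+e_a+e_j\quad(a+2\le j\le k).
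\end{equation}
As $a$ is good, $e_a\le4\eta_0D_{a+1}$. The first inequality in \eqref{eq: contr} then gives
\[
|x_j|\ge\tfrac12D_{a+1},\qquad e_a\le8\eta_0|x_j|,\qquad e_j\le4\eta_0|x_j| .
\]
The second now gives $|x_k-x_j|\le|x_k|+12\eta_0|x_j|$. Squaring, we get
\[
\ip{x_j}{x_k}\ge-12\eta_0|x_j||x_k|=-\frac{|x_j||x_k|}{2(d+1)} .
\]
A convex combination of at most $d+1$ of the unit vectors $x_j/|x_j|$ therefore has norm at least $\beta=(2d+2)^{-1/2}$. By Carath\'eodory's theorem, the same is true of every point in their convex hull. The direction of the point of least norm has inner product at least $\beta$ with each $x_j/|x_j|$. Fix a finite $\frac\beta2$-net $\Xi$ of the unit sphere. Then some $\xi\in\Xi$ satisfies $\ip\xi{x_j}\ge\frac\beta4D_{a+1}$ for all $j\ge a+2$.

Now consider the non-decreasing function
\[
\Phi(a)=\sum_{\xi\in\Xi}\ \min_{a\le j\le a_1}\ip\xi{p_j}.
\]
We have shown that $\Phi(a+2)-\Phi(a)\ge\frac\beta4D_{a+1}$ for good $a$. On the other hand, $\Phi(a_1)-\Phi(a_0)\le|\Xi|\max_{j,k}|p_j-p_k|\le C(\D(I)+N^{-2})$. The proposition follows.
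\end{proof}

As a first consequence, the normalization $w_N=1$ forces a large displacement shortly before level $N$. Let $T=\lfloor N^{1/3}\rfloor$.

\begin{prop}\label{prop: growth}
There is $\gamma>0$, independent of $N$, such that $\D([N-7T,N-T])>2N^\gamma$.
\end{prop}

\begin{proof}
Let $G(t)=\D([N-t,N+2])$, so that $G(t)\ge w_N=1$. For $L\le t\le T$, choose a block $I_b\subseteq[N-t-2L,N-t]$. The level $i=2n_b-N-2-C_1$ lies in $[N-7t,n_b]$. By Lemma~\ref{lem: basic}(a), the ball $B(p_b,\rho_i(p_b))$ holds all levels in $(i,N+2]$. Using \eqref{eq: tri} we get $G(t)\le e_b+2\D([N-7t,N-t])$, and since $G(t)\ge1$,
\begin{equation}\label{eq: G}
G(t)\le4\D([N-7t,N-t]).
\end{equation}
Let $t_k=10^kL$. For $k<\ell$, the intervals $[N-7t_k,N-t_k]$ are covered by disjoint families of blocks inside $[N-t_\ell,N]$. By \eqref{eq: G} and Proposition~\ref{prop: rect},
\[
\sum_{k<\ell}G(t_k)\le C\,G(t_\ell)\qquad\text{whenever }t_\ell\le T .
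\]
Thus the partial sums, and with them $G(t_\ell)$, grow geometrically in $\ell$. Hence $G(T)$ is at least a fixed positive power of $N$. Apply \eqref{eq: G} with $t=T$.
\end{proof}

\subsection{The total error}

Write $Q=N^\gamma$, and let $\cW$ be the interval of levels $[0.9N,N-T]$. Put $\D_b^*=\D_b+\D_{b+1}$. For $n\in I_b\cap\cW$ we have $p_{b+1}\in V_n$, so \eqref{eq: tri} gives
\begin{equation}\label{eq: crude}
o_n\le3\D_b^*\le30L .
\end{equation}
Together with Proposition~\ref{prop: rect}, this would prove the next statement with a large constant in place of $\eta$. We need a small one.

\begin{prop}\label{prop: error}
Fix $\eta>0$. If $N$ is large, every interval $I\subseteq\cW$ with $\D(I)\le6Q$ satisfies
\[
\sum_{n\in I}o_n\le\eta\,Q\log N .
\]
\end{prop}

\begin{proof}
Let $b$ range over the blocks that meet $I$. By Proposition~\ref{prop: rect}, $\sum_b\D_b^*\le CQ$. Let $B(q_b,\D_b^*)$ hold all levels of $I_b$. Fix $\eta'\in(0,1)$, and then $\zeta\in(0,1)$ small in terms of $\eta'$. Call $n\in I_b$ \emph{tame} if it is $(q_b,N^\zeta\D_b^*)$-confined.

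By Lemma~\ref{lem: near}, the number of tame levels in $I_b$ with $o_n>\eta'\D_b^*$ is at most $C_{\eta'}(\zeta\log N+1)\le\eta'\log N$. In view of \eqref{eq: crude}, the tame levels contribute at most $C\eta'Q\log N$ to the sum.

To count the other levels, sort the blocks into $O(\log N)$ dyadic classes $\sigma\le\D_b^*<2\sigma$. Fix a class and let $\omega=N^{\zeta/2}\sigma$. Greedily divide all our blocks into at most $C(1+Q/\omega)$ runs of consecutive blocks, each of which either has $\sum\D_b\le\omega$ or is a single block with $\D_b>\omega$. A run containing a block $b$ of our class is of the first kind, so all of its levels are held by one ball $B(q,\omega)$.

Apply Lemma~\ref{lem: shell} to this ball with $S=3R$, and use \eqref{eq: scale} outside $B(q,3R)$. We find that all but $C\log N$ levels of the run are $(q,20\omega)$-confined. Since $|q-q_b|\le\omega+\D_b^*$, we have $B(q,20\omega)\subseteq B(q_b,N^\zeta\D_b^*)$. So the blocks of our class contain at most $C(1+Q/\omega)\log N$ levels that are not tame. By \eqref{eq: crude}, such levels contribute in total at most
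\[
\sum_\sigma C\sigma\Big(1+\frac{Q}{N^{\zeta/2}\sigma}\Big)\log N\le C\big(L+QN^{-\zeta/2}\log N\big)\log N=o(Q).
\]
It remains to take $\eta'$ small.
\end{proof}

\subsection{Double counting}

For $n\in\cW$ and $\rho\in[Q,2Q]$, let $\Gamma(n,\rho)$ be the number of levels $k>n$ in $\cW$ that are held by $B(c_n,\rho)$, minus the number of such levels $k<n$. We estimate
\[
\Sigma=\sum_{n\in\cW}\int_Q^{2Q}\Gamma(n,\rho)\,d\rho
\]
in two ways.

\medskip
{\bf Lower bound.} By \eqref{eq: crude}, the ball $B=B(c_n,\rho)$ holds level $n$. Let $i\le n$ be the least level that it holds. Then $B$ holds at most $n-i$ levels before $n$, and by Lemma~\ref{lem: basic}(a) it holds all of $(i,2n-i-C_1]$. By Proposition~\ref{prop: growth}, it does not hold all of $[N-7T,N-T]$. Therefore
\begin{equation}\label{eq: end}
i\le N-7T\quad\Longrightarrow\quad2n-i-C_1<N-T .
\end{equation}
For the at most $6T$ levels $n\in\cW$ with $n>N-7T$, this gives $n-i\le7T$, and so $\Gamma(n,\rho)\ge-7T$.

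Now let $n\le N-7T$. Then \eqref{eq: end} gives $i\ge0.8N$ and $\Gamma(n,\rho)\ge-C_1$. Take $s=\lfloor\frac12\log Q\rfloor$. If $i$ is not $s$-bad for $c_n$, then $B$ holds all of $(i,2n-i+s]$. As before, this interval must end below $N-T$, and hence $\Gamma(n,\rho)\ge s$.

A given $i\ge0.8N$ arises only for $\rho\in[\rho_i(c_n),\rho_{i-1}(c_n))$. By \eqref{eq: tri} and \eqref{eq: scale}, this interval has length at most $8$. By Lemma~\ref{lem: basic}(b), the radii that lead to an $s$-bad level have total length at most $72Ke^s\le Q/2$. So the integral over $\rho$ is at least $sQ/4$. There are at least $N/20$ such levels $n$, and we conclude that
\begin{equation}\label{eq: lower}
\Sigma\ge\frac{NsQ}{80}-42T^2Q\ge\frac\gamma{200}\,NQ\log N .
\end{equation}

{\bf Upper bound.} Let $f(x)$ be the length of $[Q,2Q]\cap[x,\infty)$. Then
\[
\Sigma=\sum_{n,k\in\cW,\ n<k}\Big(f\big(\rho_k(c_n)\big)-f\big(\rho_n(c_k)\big)\Big).
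\]
By \eqref{eq: tri}, $|\rho_k(c_n)-\rho_n(c_k)|\le o_n+o_k$. Since $f$ is $1$-Lipschitz, each term is at most $o_n+o_k$.

A term can be positive only if $\rho_k(c_n)\le2Q$, in which case $\rho_n(c_k)\le3Q$. We claim that then $\D([n,k])\le3Q$. If $k-n\ge C_1$, this follows from Lemma~\ref{lem: basic}(a) applied to $B(c_k,3Q)$, and otherwise it follows from \eqref{eq: scale}.

For $k\in\cW$, let $I(k)$ be the set of $n\in\cW$ such that the interval between $n$ and $k$ has $\D\le3Q$. This is an interval, and $\D(I(k))\le6Q$. By Proposition~\ref{prop: error},
\[
\Sigma\le\sum_{k\in\cW}\ \sum_{n\in I(k)}o_n\le\eta\,NQ\log N .
\]
For $\eta<\gamma/200$ this contradicts \eqref{eq: lower}. Theorem~\ref{thm: main} is proved. \qed

\section{Proof of Theorem~\ref{thm: drift}}\label{sec: drift}

Call a pair of candidates \emph{successful} for a club with distribution $\nu$ if it leads to an admission, and let $Z(\nu)$ be the probability of success. We repeatedly use the strong law of large numbers for martingales with bounded increments.

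\subsection{No drift}

Part (a) is trivial for bounded $\mu$, so assume that $\mu$ is unbounded.

\begin{lem}\label{lem: barrier}
Let $\beta>0$. Suppose that there are sets $A_j\not\ni0$ with $\lm(A_j)\to0$, and numbers $z_j>0$, such that
\[
\nu(A_j)\le\beta\quad\Longrightarrow\quad Z(\nu)\ge z_j\ \text{ and }\ \Pro(\text{success},\,W\in A_j)\le\tfrac\beta2Z(\nu).
\]
Then the conclusions of Theorem~\ref{thm: drift}(a) hold.
\end{lem}

\begin{proof}
We may assume that $\sum\lm(A_j)<\infty$. Almost surely, every member then lies in only finitely many $A_j$. Hence $Z(\nu_t)>0$ for every $t$, and the club keeps growing.

Fix $k_0$. With probability tending to $1$ as $j\to\infty$, the first $k_0$ admitted members avoid $A_j$. From then on, as long as $\nu_t(A_j)\le\beta$, each new member lies in $A_j$ with conditional probability at most $\beta/2$. By Azuma's inequality, $\nu_t(A_j)$ ever exceeds $\beta$ with probability at most $\sum_{k>k_0}e^{-\beta^2k/8}$. Letting $j\to\infty$ and then $k_0\to\infty$, we see that $z=\inf_tZ(\nu_t)>0$ almost surely.

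Linear growth follows. Moreover, the conditional law of each new member is at most $\lm/z$. Hence $\limsup_t\nu_t(|x|>\rho)\le\lm(|x|>\rho)/z$ for every integer $\rho$, which gives tightness.
\end{proof}

{\bf The case $d\ge2$.} We use Rado's centerpoint theorem \cite{Rado}: for a finite measure carried by a compact convex set in $\R^d$, there is a point $c$ of that set such that every closed half-space containing $c$ has at least a $\frac1{d+1}$ fraction of the mass.

Take $F$ from Theorem~\ref{thm: main} with $K=4$. Since $\al(0)>0$, for small $\ep$ we may add $\{0\}$ to $F$. It is then a union of $M=2\cdot12^d+2$ compact convex sets. Let $A=\R^d\setminus F$, and suppose that $\nu(A)\le\frac12$. One of the convex sets has $\nu$-measure at least $\frac1{2M}$. Its centerpoint $c\in F$ has the property that every closed half-space containing $c$ has $\nu$-measure at least
\[
\frac1{2M(d+1)}\ge50^{-d}\ge r .
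\]
So every pair with $|c-W|<|c-W'|$ is successful, and $Z(\nu)\ge\al(c)\ge4\ep\ge4\lm(A)$. Lemma~\ref{lem: barrier} applies with $\beta=\frac12$.

\medskip
{\bf The case $d=1$.} Let $\beta=1-r$ and $K=8/\beta$. There are arbitrarily large $a,b$ with
\[
\Pro(X+Y>2b)\ge K\,\Pro(X>b)^2,\qquad\Pro(X+Y<-2a)\ge K\,\Pro(X<-a)^2 .
\]
For an unbounded tail this is \eqref{eq: FF}, applied to $\mu$ conditioned on a half-line. For a bounded tail it is trivial. Let $A=\R\setminus[-a,b]$, and suppose that $\nu(A)\le\beta$. Every pair with midpoint in $A$ is successful. This gives a positive lower bound on $Z(\nu)$, and shows that $\Pro(X,Y>b)\le Z(\nu)/K$.

Any other successful pair with $W>b$ has $W'$ in the set
\[
H=\big\{y<-b:\ \nu\big([\tfrac{b+y}2,\infty)\big)\ge r\big\},
\]
so such pairs have probability at most $2\mu((b,\infty))\mu(H)$. On the other hand, every pair in $(-b,b)\times H$ is successful, so $Z(\nu)\ge2\mu((-b,b))\mu(H)$. For large $b$ we conclude that $\Pro(\text{success},W>b)\le2Z(\nu)/K$. The left side is symmetric, and Lemma~\ref{lem: barrier} applies. \qed

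\subsection{Drift}

Let $d\ge2$ and $r>1/d$. Choose $\eta>0$, and then $\theta\in(0,1)$ close to $1$, so that
\[
\frac1d+2\eta<r,\qquad1-\theta^2<r,\qquad\frac{1-\theta^2}{1-\theta^{2d}}<\frac1d+\eta .
\]
The measure $\mu$ will spread mass $(1-\theta)\theta^l$ uniformly on a vertical segment $\sigma_l\subset\R^{d-1}\times\R$, for each $l\ge0$. The segments will occupy disjoint, increasing ranges of positive heights. We shall place them so that pairs from different segments almost never succeed.

\medskip
{\bf An auxiliary process.} Suppose that only pairs from a common segment are considered. Votes then depend only on the order of heights. So the law of the indices $S_1,S_2,\dots$ of the segments of the admitted members does not depend on the placement.

Given the past, let $n$ be the least index such that the founder and the members on $\sigma_0,\dots,\sigma_n$ form at least an $r$-fraction of the club. Pairs on $\sigma_l$ always succeed if $l>n$, and never succeed if $l<n$. Hence the law of the next index is a mixture of the laws of $n+J$ and $n+1+J$, where $\Pro(J=j)=(1-\theta^2)\theta^{2j}$ for $j\ge0$. This has two almost sure consequences.

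First, the members whose index lies in a given residue class modulo $d$ eventually form at most a $(\frac1d+\eta)$-fraction of the club. Second, $S_k\to\infty$. Indeed, if $n\ge l$ from some time on, then indices at most $l$ have conditional probability at most $1-\theta^2<r$, and so $n\ge l+1$ from some later time on.

We may therefore choose deterministic non-decreasing sequences $\psi(k),\Psi(k)\to\infty$ such that the following event $E$ has positive probability. We have $S_k\to\infty$, and for all large $k$, after $k$ admissions:
\begin{itemize}
\item each residue class holds at most a $(\frac1d+\eta)$-fraction of the club;
\item all indices are at most $\Psi(k)$, and all but an $\eta$-fraction of the club has index at least $\psi(k)$.
\end{itemize}
Fix a strictly increasing sequence $\Lambda(k)\ge\Psi(k)$ with $\theta^{\Lambda(k)}\le k^{-2}\theta^{2\Psi(k)}$.

\medskip
{\bf Placing the segments.} There are heights $1=h_0<h_1<\dots\to\infty$ such that
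\begin{equation}\label{eq: slow}
h_{\Lambda(k)+1}^3-h_{\psi(k)}^3\le\tfrac15\qquad\text{for all large }k .
\end{equation}
To see this, choose $k_1<k_2<\cdots$ with $\psi(k_{i+1})>\Lambda(k_i)$, and let $h_l^3$ increase by $\frac1{10}$ between $l=\Lambda(k_i)+1$ and $l=\Lambda(k_{i+1})+1$.

Let $v_0,\dots,v_{d-1}\in\R^{d-1}$ be the unit vertices of a regular simplex centered at $0$. With $h_{-1}=0$, define
\[
\sigma_l=\{h_l^{-1/2}\,v_{l\bmod d}\}\times[h_l,h_l+\delta_l],\qquad\delta_l=\tfrac12\min(h_{l+1}-h_l,\ h_l-h_{l-1}).
\]
Since $h_{l+1}^2-(h_l+\delta_l)^2>h_{l+1}-h_l\ge h_l^{-1}-h_{l+1}^{-1}$, the founder prefers every point of $\sigma_l$ to every point of $\sigma_{l+1}$.

Let $k$ be large and write $h=h_{\Lambda(k)+1}$. Consider $x\in\sigma_i$ and $y\in\sigma_j$ with $i<j\le\Lambda(k)$, and a member $z\in\sigma_n$ with $\psi(k)\le n\le\Psi(k)$ and $n\not\equiv i\pmod d$. Denote their heights by $x',y',z'$. Distinct vertices of the simplex have the same negative inner product, so
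\[
|z-x|^2-|z-y|^2\ge\frac1{h_i}-\frac1{h_j}-(y'-x')(x'+y'-2z').
\]
Here $\frac1{h_i}-\frac1{h_j}\ge(h_j-h_i)/h^2$ and $0<y'-x'\le2(h_j-h_i)$. By \eqref{eq: slow},
\[
x'+y'-2z'\le2(h-h_{\psi(k)})\le\frac{2}{5h^2}.
\]
Hence $z$ strictly prefers $y$. On $E$, the candidate $x$ thus gets at most a fraction $\frac1d+2\eta<r$ of the votes, and the pair fails.

\medskip
{\bf Conclusion.} Let $\pi_k<1$ be the conditional probability, in the true process, that admission number $k+1$ comes from a pair on two different segments. Along a path in $E$, for large $k$, such pairs must involve an index above $\Lambda(k)$, while all pairs on $\sigma_{\Psi(k)+1}$ succeed. Therefore $\pi_k=O(\theta^{\Lambda(k)-2\Psi(k)})=O(k^{-2})$.

The probability that the true process uses only pairs from a common segment, and follows a path in $E$, equals $\E\big[\mathbf 1_E\prod_k(1-\pi_k)\big]$, computed for the auxiliary process. This is positive, and on this event the heights of the members tend to infinity. \qed

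\section{Proof of Theorem~\ref{thm: cycle}}\label{sec: cycle}

Fix a small $\ep>0$. Let $\mu$ consist of seven smooth bumps, each supported within $\frac1{10}$ of its center, with masses proportional to the following weights:
\[
\begin{array}{c|ccccccc}
\text{center}&-11&-5&-2&0&6&9&20\\ \hline
\text{weight}&1&2\ep&4\ep&\ep^{-2}&4\ep&3\ep&1
\end{array}
\]
We name each bump by its center. Let $r=1-\delta$, where $\delta=\ep^2(\frac14+\frac{11}8\ep)$. For a set $S$ of bumps, define the counter
\[
D_S=\#\{\text{members in }S\}-\delta\cdot\#\{\text{members}\}.
\]
Call the club \emph{regular} if
\[
D_{\{20\}}\le0,\qquad D_{\{-11\}}\le0,\qquad D_{\{6,9,20\}}>0,\qquad D_{\{-11,-5,-2\}}>0 .
\]
In a regular club, the members on each side of the origin form more than a $\delta$-fraction. So the candidate farther from the origin never gets a quorum, and the processes with and without veto make the same move. The oscillating quantities will be
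\[
U=D_{\{9,20\}},\qquad V=D_{\{-11,-5\}} .
\]
Write $\chi=\mathbf 1_{\{U\le0\}}$ and $\chi'=\mathbf 1_{\{V\le0\}}$.

\medskip
{\bf Drifts in a regular club.} A pair succeeds exactly when at most a $\delta$-fraction of the club lies beyond its midpoint, as seen from the origin. Let $x$ be the midpoint of the centers of the two bumps involved. Provided that $x\notin\{-5,-2,6,9\}$, the pair succeeds as follows:
\[
\begin{array}{c|c|c|c|c}
x<-5&-5<x<-2&-2<x<6&6<x<9&x>9\\ \hline
\text{always}&\text{iff }\chi'=1&\text{never}&\text{iff }\chi=1&\text{always}
\end{array}
\]
We measure probabilities in unnormalized weights. The successful pairs that involve the bump $0$ are $(0,20)$, $(0,-11)$ and, if $\chi'=1$, $(0,-5)$. The total weight of successful pairs is thus $2\ep^{-2}(2+2\ep\chi')+O(1)$. Multiplied by $\delta$, this equals
\begin{equation}\label{eq: rate}
1+\ep\big(\tfrac{11}2+\chi'\big)+O(\ep^2).
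\end{equation}
Pairs within the four bumps $-5,-2,6,9$ have total weight $O(\ep^2)$. Up to this error, the weights of admission are as follows.
\begin{itemize}
\item The bumps $20$ and $-11$ each receive weight $1$, from pairs within the bump. The pair $(-11,20)$ fails.
\item The bump $9$ receives $6\ep$, from $(9,20)$. The pair $(9,-11)$ fails.
\item The bump $-5$ receives $4\ep+4\ep\chi$, from $(-5,-11)$ and $(-5,20)$.
\item The bumps $6$ and $-2$ each receive at least $8\ep$, from $(6,20)$ and $(-2,-11)$.
\end{itemize}
Subtracting \eqref{eq: rate}, we see that for small $\ep$ each of the four counters in the definition of regularity has a drift pointing away from $0$, bounded below in absolute value. Up to a common positive factor and an error $O(\ep)$, the drifts of $U$ and $V$ are
\begin{equation}\label{eq: drifts}
\tfrac12-\chi'\qquad\text{and}\qquad4\chi-\tfrac32-\chi' .
\end{equation}

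{\bf The club may stay regular.} With positive probability, the first $2k$ rounds bring $k$ pairs $(6,20)$ and $k$ pairs $(-2,-11)$, all of which succeed. The club is then regular, and its four counters are at distance at least $\delta k$ from $0$. Their increments are bounded by $1$. By Azuma's inequality, for large $k$ the club stays regular forever with positive probability. We work on this event.

\medskip
{\bf Oscillation.} The function $4|U|+|V|$ is convex, with subgradient $(4-8\chi,\,1-2\chi')$. The inner product of this subgradient with the vector \eqref{eq: drifts} equals $\frac12$ for each of the four values of $(\chi,\chi')$. So for small $\ep$ the function has a uniformly positive drift, and almost surely
\[
\liminf_{t\to\infty}\frac{4|U_t|+|V_t|}{t}>0 .
\]
Suppose that $\nu_t$ converges weakly. Then $(U_t,V_t)$, divided by the size of the club, tends to a limit $(u,v)\neq(0,0)$. If $u\ne0$, then $\chi$ is eventually constant, and by \eqref{eq: drifts} $v$ is non-zero with sign opposite to that of $u$. If $v\neq0$, then $\chi'$ is eventually constant, and by \eqref{eq: drifts} $u$ is non-zero with the same sign as $v$. These two statements are incompatible, so $\nu_t$ does not converge. \qed

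\end{document}
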